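\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, fullpage, hyperref}

\title{A short proof of the variational formula for TASEP and LPP\\ with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\micro}{micro}
\DeclareMathOperator{\meso}{meso}
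\DeclareMathOperator{\macro}{macro}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Airy process variational formula of Corwin, Liu and Wang for point-to-curve geometric last passage percolation and for parallel update TASEP with general initial data. A first-passage argument traps the passage time to a curve between the passage times to two sparse sets of points on antidiagonals. This one comparison identifies the limit and localizes the maximizer. The only asymptotic input is finite-dimensional convergence to the Airy process. No slow decorrelation theorem, lower tail estimate or discrete line ensemble is needed.
\end{abstract}

\section{Introduction}

The height function of the totally asymmetric simple exclusion process (TASEP) is an interface which grows by filling in its local minima at random. As a member of the Kardar-Parisi-Zhang (KPZ) class, it has fluctuations of size $t^{1/3}$ at time $t$, correlated over distances $t^{2/3}$. Their law depends on the initial data. It was predicted in \cite{CQR} that if the rescaled initial height converges to $\mathfrak{h}_0$, then the limit $\mathfrak{h}$ of the rescaled height satisfies
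\begin{equation}\label{eq:intro}
\Prob\big(\mathfrak{h}(\sigma;1)\ge -x\big)=\Prob\Big(\sup_{s\in\R}\big(\cA(s)-(s-\sigma)^2-\mathfrak{h}_0(s)\big)\le x\Big),
\end{equation}
where $\cA$ is the Airy process. Corwin, Liu and Wang \cite{CLW} proved this for discrete time TASEP with parallel update. Their main theorem is the corresponding statement for last passage percolation (LPP) with geometric weights, from a down-right path to a point. The purpose of this paper is to give a simpler proof of that theorem and of its TASEP version (Theorems \ref{thm:main} and \ref{thm:TASEP}).

The proof in \cite{CLW} starts from Johansson's functional limit theorem \cite{Joh} for passage times to an antidiagonal. That limit is moved from the antidiagonal to the curve by a uniform slow decorrelation theorem, which rests on tightness, on pointwise slow decorrelation \cite{CFP} and on the Riemann-Hilbert lower tail bound of \cite{BDMMZ}. The maximizer is then localized with the Gibbs property of the multi-layer PNG model and a steepest descent bound for the upper tail. For exponential weights, the localization was simplified by Chhita, Ferrari and Spohn \cite{CFS}, using the half-flat correlation kernel, and by Ferrari and Occelli \cite{FO}, using comparison with stationary models. Both papers still prove a functional slow decorrelation theorem from a tightness estimate. Much stronger limit theorems are now available, to the KPZ fixed point \cite{MQR,MR} and to the directed landscape \cite{DOV,DV}. These require either exact formulas for general initial data or the construction of the Airy sheet.

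Here is the idea of the present proof. Reflect the picture, so that paths run from the origin to a curve passing near $(N,N)$, and fix a small $\tau>0$. On each of the two antidiagonals through $(1\pm\tau)(N,N)$, mark a net of points with spacing of order $(\tau N)^{2/3}$. Suppose that the passage time to some point of the curve is large, and take the first such point. The weights beyond it are still unexplored. With high probability, the path can therefore be continued to a nearby point of the outer net, with a loss of only $O((\tau N)^{1/3})$ against the law of large numbers. In the same way a good path to the inner net can be continued to the curve. So the passage time to the curve is trapped, in distribution, between two maxima over nets (Theorem \ref{thm:net}). A window of width $O(N^{2/3})$ contains a bounded number of net points, so finite-dimensional convergence identifies the limit when $\tau\to0$. The net is also sparse enough that a union bound removes everything outside the window. Since only one point is ever continued, we never need an estimate that holds at many points simultaneously along the curve.

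The tools are not new. The first-passage argument is that of the L\'evy-Ottaviani inequality. In LPP, bounding a maximum by extending paths to a fixed point goes back to Basu, Sidoravicius and Sly \cite{BSS}; see also \cite[Appendix B]{BGHH}. The closest precedent is the maximal inequality of Dauvergne and Vir\'ag \cite[Section 10.2]{DV}, which they use to upgrade multi-time convergence to hypograph convergence. Our upper tail bound comes from an identity of Rains \cite{Rains}, with the proof of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}; see \cite{GJR} for geometric weights. The division of the curve into three scales is taken from \cite{CLW}. What we add is the two-sided comparison of a curve with nets, and the observation that it replaces both slow decorrelation and the earlier localization arguments.

We use two results without proof, both of which also underlie \cite{CLW}. One is Johansson's limit theorem, in finite-dimensional form. The other is the Brownian Gibbs property of the Airy process \cite{CH}, which serves only to show that the limiting distribution functions are equicontinuous.

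\subsection*{Organization of the paper}
Section \ref{sec:models} states the results and the two technical tools, Theorem \ref{thm:net} and Lemma \ref{lem:tail}. Remarks \ref{rmk:hyp}--\ref{rmk:TASEP} there compare our hypotheses with those of \cite{CLW}, and point out where the latter must be interpreted with care. Section \ref{sec:proofs} derives the main theorems from the two tools, which are proved in Section \ref{sec:net} and Appendix \ref{sec:tail}.

\section{Models and main results}\label{sec:models}

\subsection{Point-to-curve LPP}

Write $\Geom(\alpha)$ for the law which gives mass $(1-\alpha)\alpha^k$ to $k=0,1,2,\dotsc$. Fix $q\in(0,1)$ and $\kappa\in\{0,1\}$, and let $w(v)$, $v\in\Z^2$, be independent weights with $w(v)-\kappa\sim\Geom(q)$. The case $\kappa=0$ is the LPP model of \cite{CLW}, and $\kappa=1$ is the one coupled to TASEP. We treat both at once.

Order $\Z^2$ coordinatewise. For $u\le v$, let $G(u,v)$ be the largest total weight of an up-right path from $u$ to $v$, both ends included. Otherwise put $G(u,v)=-\infty$. We abbreviate $G(v)=G((0,0),v)$. For a down-right lattice path $L$, finite or infinite, and a lattice point $P$, define
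\[
G(L,P)=\sup\{G(p,P): p\text{ is a vertex of }L\}.
\]
The shape function of the model is
\[
\mu(m,n)=\kappa(m+n)+\frac{q(m+n)+2\sqrt{qmn}}{1-q},\qquad m,n\ge0.
\]
It is increasing, homogeneous and concave, hence superadditive. The scaling constants are
\[
\ba=\mu(1,1),\qquad \bb=\frac{q^{1/6}(1+\sqrt q)^{1/3}}{1-\sqrt q},\qquad \bc=\frac{(1+\sqrt q)^{2/3}}{q^{1/6}},\qquad \bd=\frac{\bb}{\ba}.
\]
In the notation of \cite{CLW}, $(\ba,\bd)$ is $(\ba_0,\bd_0)$ for $\kappa=0$ and $(\ba_0^*,\bd_0^*)$ for $\kappa=1$. Since $\bb/\bc^2=\sqrt q/(1-q)$ and $\sqrt{n^2-k^2}\le n-k^2/(2n)$, we have
\begin{equation}\label{eq:curvature}
\mu(n-k,n+k)\le \ba n-\frac{\bb k^2}{\bc^2 n},\qquad |k|\le n.
\end{equation}

\subsection{Main result on point-to-curve LPP}

Given $N$, every down-right path $L$ can be parametrized as
\[
s\mapsto\big(s\bc N^{2/3}-y_L(s)\bd N^{1/3},\ -s\bc N^{2/3}-y_L(s)\bd N^{1/3}\big),
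\]
where $y_L$ is a continuous function on an interval. The \emph{central part} of $L$ is the part with $|s|<N^{c_2}$, for an exponent $c_2$ fixed below. We write $I_N$ for the interval of parameters $s$ of the central part.

\begin{definition}\label{def:hyp}
Fix $\sigma\in\R$, $C>0$, $c_1\in(0,1)$, $c_2,\eta\in(0,1/3)$, $\rho\in(0,\ba/\mu(1,0))$ and a sequence $m_N\to0$. Put
\[
P_N=\big(N+\lfloor\sigma\bc N^{2/3}\rfloor,\ N-\lfloor\sigma\bc N^{2/3}\rfloor\big).
\]
A continuous function $\ell:\R\to\R$ and a down-right path $L$ are \emph{admissible at scale $N$} if:
\begin{itemize}
\item[(H1)] $|\ell(s)|\le C+c_1s^2$ for all $s$;
\item[(H2)] $I_N$ meets $[-C,C]$, and $|y_L-\ell|\le m_N$ on $I_N$;
\item[(H3)] every non-central vertex $p\le P_N$ of $L$ satisfies
\[
P_N-p\in[0,\rho N]^2\qquad\text{and}\qquad\mu(P_N-p)\le\ba N-N^{1/3+\eta}.
\]
\end{itemize}
\end{definition}

\begin{thm}\label{thm:main}
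Fix the parameters of Definition \ref{def:hyp} and $\e>0$.
\begin{itemize}
\item[(a)] There is $N_0$ such that for all $N\ge N_0$, all $(\ell,L)$ admissible at scale $N$, and all $x\in\R$,
\begin{equation}\label{eq:main}
\left|\Prob\left(\frac{G(L,P_N)-\ba N}{\bb N^{1/3}}\le x\right)-\Prob\Big(\sup_{s\in I_N}\big(\cA(s)-(s-\sigma)^2+\ell(s)\big)\le x\Big)\right|<\e.
\end{equation}
\item[(b)] Suppose that the intervals $I_N$ are prescribed and converge to $I=(a_\infty,b_\infty)$, where $-\infty\le a_\infty<b_\infty\le\infty$. Then \eqref{eq:main} holds with $I$ in place of $I_N$. Here $N_0$ may depend also on the sequence $(I_N)$ and on a modulus of continuity of $\ell$ at the finite endpoints of $I$, if there are any.
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:hyp}
This is \cite[Theorem 2.6]{CLW}. Conditions (H1) and (H2) come from the first two conditions of \cite[Definition 2.5]{CLW}; there the $I_N$ converge, so they eventually meet $[-C,C]$ once $C$ is large. The third condition there involves a constant $c_3<0$ with $1-c_3<\ba/\mu(1,0)$. It asks that each non-central point $p\le(N,N)$ satisfy $p\ge(c_3N,c_3N)$ and $\mu((N,N)-p)\le\ba N$, and lie at distance more than $r=N^{1/3+2c_2}$ from the curve on which equality holds. Moving $p$ by $-(r/2,r/2)$ does not reach this curve. By superadditivity,
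\begin{equation}\label{eq:margin}
\mu\big((N,N)-p\big)+\ba r/2\le\mu\big((N,N)-p+(r/2,r/2)\big)<\ba N .
\end{equation}
For $\sigma=0$ and large $N$, this gives (H3) with $\rho=1-c_3$ and $\eta=c_2$. For $\sigma\ne0$, the proof in \cite{CLW} begins by translating $P_N$ to $(N,N)$, and their third condition must be read with $P_N$ in place of $(N,N)$. It then gives (H3) in the same way. Imposing it at $(N,N)$ would not be enough: $L$ could descend forever along the vertical line through $(N+1,0)$, which makes $G(L,P_N)$ infinite for $\sigma>0$.
\end{rmk}

\begin{rmk}\label{rmk:interval}
The statement in \cite{CLW} has the limiting interval $I$ on the right of \eqref{eq:main}, and the proof is written for $I_N=[-N^{c_2},N^{c_2}]$. In that case $I=\R$, and part (b) gives an $N_0$ independent of $\ell$ and $L$, as asserted there. In general the extra dependence in (b) has to be allowed, because convergence of $(I_N)$ says nothing about any single term, and $L$ does not see $\ell$ outside $I_N$. Part (a) is the form of the result which is uniform in everything.
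\end{rmk}

\subsection{TASEP with general initial data}

The height function $h(j;t)$, $j\in\Z$, $t\in\Z_{\ge0}$, has the parity of $j$ and increments $\pm1$ in $j$. At each time step, every local minimum rises by $2$ with probability $1-q$, independently of the others. We interpolate linearly in $j$ and put $h(\cdot;t)=h(\cdot;\lfloor t\rfloor)$. Let $L$ be the down-right path with vertices $\frac12\big(h(j;0)+j,\,h(j;0)-j\big)$. An initial vertical ray or a final horizontal ray may be deleted from $L$, as this does not change $G(L,\cdot)$.

Take $\kappa=1$. The first time at which $h(j;\cdot)$ exceeds $k$ obeys the last passage recursion. This gives the standard identity
\begin{equation}\label{eq:coupling}
\Prob\big(h(j;t)>k\big)=\Prob\Big(G\big(L,(\tfrac{k+j}2,\tfrac{k-j}2)\big)\le t\Big),\qquad j\equiv k \pmod 2.
\end{equation}

\begin{thm}\label{thm:TASEP}
Let $\kappa=1$, and impose (H3) with $Q_N=P_N+\lfloor N^{1/3+\eta}\rfloor(1,1)$ in place of $P_N$. Then both parts of Theorem \ref{thm:main} hold with $(G(L,P_N)-\ba N)/(\bb N^{1/3})$ replaced by
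\[
\frac{2N-h(2\sigma\bc N^{2/3};\ba N)}{2\bd N^{1/3}}.
\]
\end{thm}

\begin{rmk}\label{rmk:TASEP}
This is \cite[Theorem 2.7]{CLW}. The point $Q_N$ appears because heights above $2N$ correspond to endpoints slightly beyond $P_N$. The margin $r$ in \eqref{eq:margin} is much larger than $N^{1/3+c_2}$. So the condition of \cite{CLW} gives (H3) at $Q_N$ for all $p\le P_N$, with a slightly larger $\rho$. For the other vertices $p\le Q_N$, one coordinate of $Q_N-p$ is $o(N)$, and it suffices that they obey the same cutoff $p\ge(c_3N,c_3N)$. The example in Remark \ref{rmk:hyp} shows that they cannot be left unrestricted.
\end{rmk}

\subsection{The Airy process}

The Airy process $\cA$ of \cite{PS} is stationary and continuous. We put $\cP(s)=\cA(s)-s^2$. These are the two results that we quote.

\begin{prop}[Johansson \cite{Joh}]\label{prop:Joh}
Let $n\to\infty$, and let integers $k_1,\dotsc,k_r$ vary so that $k_i/(\bc n^{2/3})\to s_i\in\R$. Then
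\[
\left(\frac{G(n-k_i,n+k_i)-\ba n}{\bb n^{1/3}}\right)_{1\le i\le r}\Rightarrow\big(\cP(s_i)\big)_{1\le i\le r}.
\]
\end{prop}

For $\kappa=0$ this is contained in \cite[Theorem 1.2]{Joh}, normalized as in \cite[Proposition 2.3]{CLW}. Taking $\kappa=1$ only adds $2n+1$ to each passage time.

\begin{prop}[Corwin-Hammond {\cite[Theorem 3.1]{CH}}]\label{prop:CH}
The process $\cP$ can be coupled with a continuous process $\cP_2<\cP$ so that the following holds for all $s<t$. Given $\cP_2$ and the values of $\cP$ outside $(s,t)$, the law of $\cP$ on $[s,t]$ is that of a Brownian bridge with variance parameter $2$ between the given endpoint values, conditioned to stay above $\cP_2$.
\end{prop}

We need the second result only for the following lemma.

\begin{lem}\label{lem:anti}
For each $M>0$ there is a function $\omega_M$, with $\omega_M(\delta)\to0$ as $\delta\downarrow0$, such that
\[
\Prob\Big(x\le\sup_{J}(\cP+g)\le x+\delta\Big)\le\omega_M(\delta)
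\]
for every nonempty $J\subset[-M,M]$, every bounded $g:J\to\R$ and every $x\in\R$.
\end{lem}

\begin{proof}
Condition as in Proposition \ref{prop:CH} on the interval $[-M-1,M+1]$. Let $B$ be the unconditioned bridge, and let $Z>0$ be the probability that it stays above $\cP_2$. For $s\le t$ we have $\Cov(B(s),B(t))=(M+1+s)(M+1-t)/(M+1)$. Hence $\xi=\frac12(B(-M)+B(M))$ has variance $1$, and has covariance $1$ with $B(s)$ for every $|s|\le M$. So $\xi$ is independent of $B-\xi$ on $[-M,M]$, and
\[
\sup_J(B+g)=\xi+\sup_J(B-\xi+g)
\]
has a density bounded by $1$. We may take $\omega_M(\delta)=\E\min(1,\delta/Z)$, which tends to $0$ by dominated convergence.
\end{proof}

\subsection{Main technical tools}

From now on paths start at the origin. To $v=(m,n)$ we attach the coordinates
\[
s(v)=\frac{n-m}{2\bc N^{2/3}},\qquad y(v)=\frac{m+n-2N}{2\bd N^{1/3}}.
\]
For a finite set $S\subset\Z_{\ge0}^2$ define, with $\max\emptyset=-\infty$,
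\[
X_S=\max_{v\in S}\frac{G(v)-\ba N}{\bb N^{1/3}},\qquad Y_S=\max_{v\in S}\big(\cP(s(v))+y(v)\big).
\]
Fix $\beta\in(c_2,1/3)$ and let
\[
W_N=\{v\in\Z^2:\ |s(v)|\le N^\beta,\ |y(v)|\le N^{2\beta}\}.
\]
Since $\beta<1/3$, all of $W_N$ lies within distance $o(N)$ of $(N,N)$.

The two nets depend on a parameter $\tau\in(0,1/2)$. For $j\in\Z$ put
\[
s_j=j\tau^{2/3},\qquad k_j=\lfloor s_j\bc N^{2/3}\rfloor,\qquad N^\pm=\lfloor(1\pm\tau)N\rfloor,\qquad z_j^\pm=(N^\pm-k_j,\,N^\pm+k_j).
\]
For $v\in W_N$, let $j(v)$ be an index for which $s_j$ is nearest to $s(v)$. For $S\subset W_N$ define
\[
H_j^\pm=\frac{G(z_j^\pm)-\ba N^\pm}{\bb N^{1/3}},\qquad X_S^\pm=\max_{v\in S}\big(H^\pm_{j(v)}+y(v)\big).
\]

\begin{thm}\label{thm:net}
For each $\delta\in(0,1)$ there is a constant $K$, independent of $\tau$, with the following property. For each $\tau\in(0,1/2)$ and all large $N$, every $S\subset W_N$ and $x\in\R$ satisfy
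\[
(1-\delta)\,\Prob\big(X_S^->x+K\tau^{1/3}\big)\ \le\ \Prob(X_S>x)\ \le\ \frac1{1-\delta}\,\Prob\big(X_S^+>x-K\tau^{1/3}\big).
\]
\end{thm}

\begin{lem}\label{lem:tail}
For each $\Lambda>1$ there is $C_\Lambda$ such that for all large $N$, all lattice points $v\in[N/\Lambda,\Lambda N]^2$ and all $t\in\R$,
\[
\Prob\big(G(v)>\mu(v)+tN^{1/3}\big)\le C_\Lambda e^{-t}.
\]
\end{lem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:TASEP}}\label{sec:proofs}

We first prove one estimate for each of the three scales. None of them mentions $\ell$ or $L$, which is why the final result is uniform.

\subsection{Microscopic estimate}

\begin{prop}\label{prop:micro}
Fix $M>0$. As $N\to\infty$, we have $\Prob(X_S\le x)-\Prob(Y_S\le x)\to0$, uniformly over $x\in\R$ and nonempty subsets $S$ of the box $\{v\in\Z^2:|s(v)|\le M,\ |y(v)|\le M\}$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ and take $K$ from Theorem \ref{thm:net}. Put $\cP^\pm(s)=(1\pm\tau)^{1/3}\cP((1\pm\tau)^{-2/3}s)$. As $\cP$ is continuous, we can fix $\tau$ so small that $K\tau^{1/3}\le\delta$ and, with probability at least $1-\delta$,
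\[
|\cP^\pm(s')-\cP(s)|\le\delta\qquad\text{whenever } |s|\le M,\ |s'-s|\le\tau^{2/3}.
\]
For $v$ in the box, $j(v)$ lies in a finite set that does not depend on $N$. On this set, $(H_j^\pm)_j\Rightarrow(\cP^\pm(s_j))_j$ by Proposition \ref{prop:Joh}. Apply Skorokhod's representation theorem, for each sign separately. For large $N$ it gives a coupling in which, with probability at least $1-2\delta$, we have $|H^\pm_{j(v)}-\cP(s(v))|\le2\delta$ throughout the box. On this event $|X_S^\pm-Y_S|\le2\delta$ for every $S$. Theorem \ref{thm:net} now yields
\[
\Prob(Y_S>x+3\delta)-3\delta\le\Prob(X_S>x)\le\Prob(Y_S>x-3\delta)+3\delta.
\]
By Lemma \ref{lem:anti}, $|\Prob(X_S>x)-\Prob(Y_S>x)|\le3\delta+\omega_M(3\delta)$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Mesoscopic and macroscopic estimates}

\begin{prop}\label{prop:meso}
Fix $C'>0$, $c'\in(0,1)$, $x\in\R$ and $\e>0$. If $M$ is large enough, then the set
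\[
T=\{v\in W_N:\ |s(v)|\ge M,\ y(v)\le C'+c's(v)^2\}
\]
satisfies $\Prob(X_T>x)\le\e$ for all large $N$. Moreover,
\begin{equation}\label{eq:Airytail}
\Prob\Big(\sup_{|s|\ge M}\big(\cP(s)+C'+c's^2\big)>x\Big)\le\e.
\end{equation}
\end{prop}

\begin{proof}
Fix $\tau\in(0,1/2)$ and $c''$ with $c'<c''<1/(1+\tau)$. Theorem \ref{thm:net} with $\delta=1/2$ and a union bound over the net give
\[
\Prob(X_T>x)\le2\sum_{j:\ M-1\le|s_j|\le N^\beta+1}\Prob\Big(H_j^+>x-K\tau^{1/3}-C'-c'(|s_j|+1)^2\Big).
\]
For large $N$ and all these $j$, we have $z_j^+\in[N/2,2N]^2$, and \eqref{eq:curvature} gives $\mu(z_j^+)\le\ba N^+-c''\bb s_j^2N^{1/3}$. By Lemma \ref{lem:tail},
\[
\Prob(X_T>x)\le C''\sum_{j:\ |s_j|\ge M-1}\exp\Big(\bb c'(|s_j|+1)^2-\bb c''s_j^2\Big),
\]
where $C''$ depends on neither $M$ nor $N$. This is the tail of a convergent series, so it is at most $\e$ for large $M$.

Now let $M'>M$ and $T'=\{v\in T:|s(v)|\le M',\ y(v)\ge0\}$. As $N\to\infty$, $Y_{T'}$ converges almost surely to the maximum of $\cP(s)+C'+c's^2$ over $M\le|s|\le M'$. By Proposition \ref{prop:micro}, the probability that this maximum exceeds $x$ is at most $\liminf\Prob(X_{T'}>x)\le\e$. Letting $M'\to\infty$ proves \eqref{eq:Airytail}.
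\end{proof}

\begin{prop}\label{prop:macro}
Let $V$ be the set of lattice points $v\in[0,\rho N]^2$ with $\mu(v)\le\ba N-N^{1/3+\eta}$. Then $\Prob(X_V>x)\to0$ for every $x\in\R$.
\end{prop}

\begin{proof}
Since $\mu(\rho,0)<\ba$, there is $\zeta\in(0,\rho)$ with $\mu(\rho,\zeta)<\ba$. Given $v\in V$, raise each coordinate smaller than $\lfloor\zeta N\rfloor$ to that value. This can only increase $G(v)$. For large $N$ the new point is still in $V$, because if it has moved then its value of $\mu$ is at most $\mu(\rho,\zeta)N$. Lemma \ref{lem:tail} applies to the new points, and a union bound gives $\Prob(X_V>x)=O(N^2e^{-N^\eta})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $S$ be the set of points $P_N-p$, where $p\le P_N$ is a vertex of $L$. The reflection $p\mapsto P_N-p$ preserves the law of the weights, so $(G(L,P_N)-\ba N)/(\bb N^{1/3})$ has the law of $X_S$. By stationarity of $\cA$, the supremum in \eqref{eq:main} has the law of
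\[
Y=\sup_{s\in I_N}\big(\cP(s-\sigma)+\ell(s)\big).
\]
The vertex with parameter $s$ is reflected to a point $v$ with $s(v)=s-\sigma+O(N^{-2/3})$ and $y(v)=y_L(s)$. By (H1) and (H2), for large $N$ all central vertices are reflected into $W_N$. Also, fixing $c'\in(c_1,1)$, we can choose $C'$, depending only on the parameters, so that
\begin{equation}\label{eq:envelope}
y(v)\le C'+c's(v)^2\ \text{ for these points},\qquad \ell(s)\le C'+c'(s-\sigma)^2\ \text{ for all }s.
\end{equation}

For $M>C$, split $S$ into $S^{\micro}$, $S^{\meso}$ and $S^{\macro}$. These come from the central vertices with $|s|\le M$, the other central vertices, and the non-central vertices, respectively. Let $Y_M$ be the supremum defining $Y$, restricted to $|s|\le M$.

Along an edge of $L$, the parameter $s$ changes by $O(N^{-2/3})$ and $y_L$ changes by $O(N^{-1/3})$. Together with (H2) and the continuity of $\cP$, this shows that $|Y_{S^{\micro}}-Y_M|\to0$ almost surely, uniformly in $(\ell,L)$. Lemma \ref{lem:anti} and Proposition \ref{prop:micro} therefore give, for each fixed $M$ and uniformly in $(\ell,L)$,
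\begin{equation}\label{eq:local}
\sup_x\big|\Prob(X_{S^{\micro}}\le x)-\Prob(Y_M\le x)\big|\to0 .
\end{equation}

Fix $\e>0$. Since $I_N$ meets $[-C,C]$, we have $Y_M\ge\min_{|s|\le C}\cP(s-\sigma)-C-c_1C^2$. So there is $x_0$, independent of $M$, $N$, $\ell$ and $L$, with $\Prob(Y_M\le x_0)\le\e$. By \eqref{eq:envelope} and Proposition \ref{prop:meso} with $x=x_0$, we can fix $M$ so that for large $N$
\begin{equation}\label{eq:truncate}
\Prob(X_{S^{\meso}}>x_0)\le\e,\qquad \Prob(Y\ne Y_M)\le2\e.
\end{equation}
By (H3) and Proposition \ref{prop:macro}, $\Prob(X_{S^{\macro}}>x_0)\le\e$ for large $N$. Using \eqref{eq:local} at $x_0$, we get
\[
\Prob(X_S\ne X_{S^{\micro}})\le\Prob(X_{S^{\micro}}\le x_0)+\Prob(X_{S^{\meso}}>x_0)+\Prob(X_{S^{\macro}}>x_0)\le4\e.
\]
With \eqref{eq:local} and \eqref{eq:truncate}, this gives $\sup_x|\Prob(X_S\le x)-\Prob(Y\le x)|\le7\e$ for large $N$, uniformly in $(\ell,L)$. This proves (a).

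For (b), define $Y'$ and $Y_M'$ with $I$ in place of $I_N$, and take $M$ so large that the finite endpoints of $I$ lie in $(-M,M)$. As above, $\Prob(Y'\ne Y'_M)\le2\e$. For large $N$, the sets $I_N\cap[-M,M]$ and $I\cap[-M,M]$ differ only within distance $o(1)$ of the finite endpoints of $I$. So $|Y_M-Y_M'|$ is bounded by the oscillation of $\cP(\cdot-\sigma)+\ell$ near those endpoints, which tends to $0$. Lemma \ref{lem:anti} gives $\sup_x|\Prob(Y_M\le x)-\Prob(Y'_M\le x)|\to0$, and (b) follows. \qed

\subsection{Proof of Theorem \ref{thm:TASEP}}

Let $Y$ be as above, and put
\[
Z_N=\frac{2N-h(2\lfloor\sigma\bc N^{2/3}\rfloor;\ba N)}{2\bd N^{1/3}}.
\]
This differs by $O(N^{-1/3})$ from the variable in the theorem. Fix $R>0$, and consider integers $i$ for which $x_i=i/(\bd N^{1/3})$ lies in $[-R,R]$. By \eqref{eq:coupling} and translation invariance,
\[
\Prob(Z_N<x_i)=\Prob\big(G(L,P_N-(i,i))\le\ba N\big)=\Prob\big(G(L+(i,i),P_N)\le\ba N\big).
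\]
For large $N$ we have $P_N-(i,i)\le Q_N$. Since $\mu$ is increasing, the pair $(\ell-x_i,\,L+(i,i))$ is then admissible, with $C+R$ in place of $C$. Theorem \ref{thm:main}(a) at $x=0$ gives $\Prob(Z_N<x_i)-\Prob(Y\le x_i)\to0$, uniformly in $i$, $\ell$ and $L$.

By \eqref{eq:truncate}, (H1) and Lemma \ref{lem:anti}, the laws of the variables $Y$ are tight and their distribution functions are uniformly equicontinuous. The points $x_i$ have spacing $O(N^{-1/3})$, and $R$ is arbitrary. By monotonicity the convergence therefore extends uniformly to all $x\in\R$, and it is unaffected by an $O(N^{-1/3})$ change in $Z_N$. This proves (a). The passage from $I_N$ to $I$ was made in Section \ref{sec:proofmain}. \qed

\section{A maximal inequality and proof of Theorem \ref{thm:net}}\label{sec:net}

For $0\le u\le v$ put $G^\circ(u,v)=G(u,v)-w(u)$. Concatenating paths gives $G(v)\ge G(u)+G^\circ(u,v)$.

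\begin{lem}\label{lem:max}
Let $0\le u_i\le v_i$ be finitely many pairs of lattice points, and let $t_i,r_i\in\R$. Suppose that $\Prob(G^\circ(u_i,v_i)\ge r_i)\ge1-\delta$ for every $i$. Then
\[
\Prob\big(G(v_i)>t_i+r_i\text{ for some }i\big)\ge(1-\delta)\,\Prob\big(G(u_i)>t_i\text{ for some }i\big).
\]
\end{lem}

\begin{proof}
Number the pairs so that the coordinate sum of $u_i$ is nondecreasing in $i$. Let $E_i$ be the event that $i$ is the first index with $G(u_i)>t_i$. It is determined by the weights on or below the antidiagonal through $u_i$, whereas $G^\circ(u_i,v_i)$ is determined by the weights strictly above it. Hence the disjoint events $E_i\cap\{G^\circ(u_i,v_i)\ge r_i\}$ have probability at least $(1-\delta)\Prob(E_i)$. Each of them implies $G(v_i)>t_i+r_i$. Sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}]
We claim that there is $K_0$, depending only on $\delta$ and $q$, such that
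\begin{equation}\label{eq:step}
\Prob\Big(G^\circ\big((0,0),(m,n)\big)\ge\ba\,\frac{m+n}2-K_0(m+n)^{1/3}\Big)\ge1-\delta
\end{equation}
whenever $m+n$ is large and $|m-n|\le2\bc(m+n)^{2/3}$. Indeed, take any sequence of such points with $m+n$ even and tending to infinity. By the one-point case of Proposition \ref{prop:Joh}, $\big(G(m,n)-\ba\frac{m+n}2\big)/(m+n)^{1/3}$ converges in law along a subsequence. So these variables form a tight family. Subtracting $w(0,0)$ does not affect this. If $m+n$ is odd, decrease the larger coordinate by one, which can only decrease $G^\circ$. This proves \eqref{eq:step}.

Fix $\tau$. For $v\in W_N$ write $v^\pm=z^\pm_{j(v)}$. Each of the vectors $v^+-v$ and $v-v^-$ has coordinate sum $(2+o(1))\tau N$, and its two coordinates differ by at most $\bc(\tau N)^{2/3}+2$. So for large $N$ we have $0\le v^-\le v\le v^+$, and \eqref{eq:step} applies to both vectors, uniformly in $v$. Put $K=3^{1/3}K_0/\bb$ and $\Delta=K\tau^{1/3}$. Half the coordinate sum of $v$, multiplied by $\ba$, equals $\ba N+y(v)\bb N^{1/3}$. Therefore each of the events
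\begin{align*}
G^\circ(v,v^+)&\ge\ba(N^+-N)-\big(y(v)+\Delta\big)\bb N^{1/3},\\
G^\circ(v^-,v)&\ge\ba(N-N^-)+\big(y(v)-\Delta\big)\bb N^{1/3}
\end{align*}
has probability at least $1-\delta$.

Apply Lemma \ref{lem:max} to the pairs $(v,v^+)$, $v\in S$, with thresholds $t_v=\ba N+x\bb N^{1/3}$. This gives
\[
\Prob(X_S^+>x-\Delta)\ge(1-\delta)\,\Prob(X_S>x).
\]
Apply it to the pairs $(v^-,v)$, $v\in S$, with thresholds $t_v=\ba N^-+(x+\Delta-y(v))\bb N^{1/3}$. This gives
\[
\Prob(X_S>x)\ge(1-\delta)\,\Prob(X_S^->x+\Delta).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:tail}}\label{sec:tail}

The argument is that of \cite{EJS}, written for geometric weights. Changing $\kappa$ from $0$ to $1$ adds $m+n+1$ to $G(m,n)$ and $m+n$ to $\mu(m,n)$, so we may take $\kappa=0$. It is enough to bound $G((1,1),(m,n))$, because shifting $(m,n)$ by $(1,1)$ changes $\mu$ by $O(1)$ in the range considered.

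Replace the weights on the axes by independent ones, with $w(0,0)=0$, $w(i,0)\sim\Geom(\alpha_1)$ and $w(0,j)\sim\Geom(\alpha_2)$ for $i,j\ge1$. Let $\hat G(m,n)$ be the resulting passage time from the origin. Then $\hat G(m,n)\ge G((1,1),(m,n))$.

We first check the Burke property (cf.\ \cite{BCS}): if $\alpha_1\alpha_2=q$, then $\hat G(m,n)-\hat G(m,0)$ is a sum of $n$ independent $\Geom(\alpha_2)$ variables. Consider a unit square. Let $I$ and $J$ be the increments of $\hat G$ along its bottom and left sides, and let $w$ be the weight at its upper right corner. The increments along its top and right sides are
\[
I'=w+(I-J)_+,\qquad J'=w+(J-I)_+ .
\]
The map $(I,J,w)\mapsto(I',J',\min(I,J))$ is an involution of $\Z_{\ge0}^3$ which preserves $I+w$ and $J+w$. So it preserves the law $\Geom(\alpha_1)\otimes\Geom(\alpha_2)\otimes\Geom(\alpha_1\alpha_2)$, whose mass is proportional to $\alpha_1^{I+w}\alpha_2^{J+w}$. Start from the down-right path along the two axes, and move it across one square at a time. By induction, the increments along the path stay independent, with the horizontal ones $\Geom(\alpha_1)$ and the vertical ones $\Geom(\alpha_2)$. The property follows when the path reaches the top and right sides of $[0,m]\times[0,n]$.

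Now take $\alpha_1=\sqrt q\,e^{\theta-\lambda/2}$ and $\alpha_2=\sqrt q\,e^{-\theta-\lambda/2}$, where $\lambda>0$ and $\sqrt q\,e^{|\theta|+\lambda/2}<1$. Weighting the measure by $e^{\lambda\hat G(m,0)}$ changes $\alpha_1$ to $\alpha_1e^\lambda$ on the first $m$ sites of the horizontal axis. Since $\alpha_1e^\lambda\alpha_2=q$, the Burke property holds under the new measure. This gives Rains' identity
\[
\E\,e^{\lambda\hat G(m,n)}=\left(\frac{1-\alpha_1}{1-\alpha_1e^\lambda}\right)^m\left(\frac{1-\alpha_2}{1-\alpha_2e^\lambda}\right)^n .
\]
With $f(t)=-\log(1-\sqrt q\,e^t)$, the logarithm of the right-hand side is
\begin{equation}\label{eq:lmgf}
m\big[f(\theta+\tfrac\lambda2)-f(\theta-\tfrac\lambda2)\big]+n\big[f(-\theta+\tfrac\lambda2)-f(-\theta-\tfrac\lambda2)\big].
\end{equation}
Choose $e^\theta=(\sqrt{qm}+\sqrt n)/(\sqrt m+\sqrt{qn})$. Then
\[
mf'(\theta)=\frac{qm+\sqrt{qmn}}{1-q},\qquad nf'(-\theta)=\frac{qn+\sqrt{qmn}}{1-q},
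\]
and these add up to $\mu(m,n)$. For $m/n$ in a compact subset of $(0,\infty)$, the numbers $\sqrt q\,e^{\pm\theta}$ stay bounded away from $1$. The differences in \eqref{eq:lmgf} are centered, so by Taylor's formula \eqref{eq:lmgf} equals $\lambda\mu(m,n)+O((m+n)\lambda^3)$. Taking $\lambda=N^{-1/3}$, we obtain
\[
\E\exp\Big(N^{-1/3}\big(\hat G(m,n)-\mu(m,n)\big)\Big)=O(1).
\]
Markov's inequality completes the proof. \qed

\end{document}
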